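\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A logarithmic inequality and $\Phi$-moment inequalities]
{A logarithmic inequality and $\Phi$-moment inequalities of noncommutative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\Phi$-moment Burkholder-Gundy inequalities of Bekjan and Chen for noncommutative martingales, in both ranges $1<p_\Phi\le q_\Phi<2$ and $2<p_\Phi\le q_\Phi<\infty$. It rests on an elementary inequality for $\tau\log(h+u^*u)$ and on a closed formula for the column-row decomposition. No earlier square function inequality, Khintchine inequality or interpolation theorem is assumed, and Cuculescu's projections are not used.
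\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $f=(f_n)$ be a martingale on a probability space $(\Omega,\mathcal F,P)$, and let $\Phi$ be an Orlicz function whose indices satisfy $1<p_\Phi\le q_\Phi<\infty$. By the work of Burkholder, Davis and Gundy \cite{BDG},
\[
\sup_n\int_\Omega\Phi(|f_n|)\,dP\approx\int_\Omega\Phi\Big[\Big(\sum_n|df_n|^2\Big)^{\frac12}\Big]dP .
\]
The noncommutative form of this equivalence was found by Pisier and Xu \cite{PX} for powers, and by Bekjan and Chen \cite{BC} for Orlicz functions. Our aim is to derive the theorem of Bekjan and Chen from first principles.

The statement is the following. Let $x$ be an $L_\Phi$-martingale in a finite von Neumann algebra $(\M,\tau)$, with square functions $S_C(x)=(\sum_k|dx_k|^2)^{1/2}$ and $S_R(x)=S_C(x^*)$. For $1<p_\Phi\le q_\Phi<2$,
\begin{equation}\label{eq:BG1}
\tau\big(\Phi[|x|]\big)\approx\inf_{x=y+z}\Big\{\tau\big(\Phi[S_C(y)]\big)+\tau\big(\Phi[S_R(z)]\big)\Big\},
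\end{equation}
where $y$ and $z$ are martingales. For $2<p_\Phi\le q_\Phi<\infty$,
\begin{equation}\label{eq:BG2}
\tau\big(\Phi[|x|]\big)\approx\max\Big\{\tau\big(\Phi[S_C(x)]\big),\ \tau\big(\Phi[S_R(x)]\big)\Big\}.
\end{equation}

The proof in \cite{BC} interpolates the martingale transform and Stein inequalities of \cite{PX}, and then establishes $\Phi$-moment Khintchine inequalities with the help of factorization in Hardy spaces. A gap in the upper Khintchine estimate (see \cite[Section 3]{BCs}) was closed by a short argument of Dirksen and Ricard \cite{DR}, which uses free semicircular variables and the Khintchine inequalities in $L_p$. Sharper results were obtained later in \cite{JSZZ,JSWZ}, again starting from known strong or weak type martingale inequalities. Direct proofs of those underlying inequalities use either the passage from $p$ to $2p$ followed by interpolation \cite{PX}, or Cuculescu's projections. The good-$\lambda$ method of Jiao, Os\c{e}kowski and Wu \cite{JOW} is of the second kind. So are the works closest to ours in outline, by Randrianantoanina \cite{R} and by Jiao, Randrianantoanina, Wu and Zhou \cite{JRWZ}. There $y$ and $z$ are built by triangular truncation along Cuculescu's projections at all dyadic levels, and the distributions of their square functions are then estimated.

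None of these tools is needed below. Two applications of the concavity of the logarithm bound the increments of $\tau\log(1+x_k+|u_k|^2)$, where $x$ is a positive martingale and $u$ is any martingale, by weighted $L_2$-norms of the differences $du_k$. This controls the distribution of $u$. We use this estimate twice, once for each half of \eqref{eq:BG1}. For positive $x$ the decomposition is simply
\[
x=y+y^*,\qquad dy_k=\tfrac12(\E_k-\E_{k-1})\Big[\big(x_k^{1/2}-x_{k-1}^{1/2}\big)\big(x_k^{1/2}+x_{k-1}^{1/2}\big)\Big].
\]
Young's inequality then gives \eqref{eq:BG2}. Since $\Phi(t)=t^p$ is allowed for $p\neq2$, the argument also reproves the theorem of Pisier and Xu.

Several ingredients are borrowed. Following a special function along a martingale is Burkholder's method \cite{Bu}. Logarithms of determinants serve as potentials in least squares theory \cite{LW}, and an exponential trace potential is iterated in \cite{JOWZ}. Weighted $L_2$-norms were applied to noncommutative Hardy spaces in \cite{BCPY}. Splitting a Jordan product into a column and a row part is familiar from Khintchine inequalities \cite{Pi}, and duality for $\Phi$-moments appears in \cite{RW}. We have not found Lemma \ref{le:log} or the above decomposition in the literature.

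Section \ref{pre} fixes notation and lists the standard facts that we quote. Section \ref{log} contains the logarithmic inequality, and Section \ref{two} its two applications. The proof of \eqref{eq:BG1} and \eqref{eq:BG2} is completed in Section \ref{BG}, and Section \ref{rem} comments on the scope of the method.

Throughout, $C_\Phi$ stands for a finite constant that depends only on $\Phi$ and may change from line to line. We write $X\approx Y$ when $X\le C_\Phi Y$ and $Y\le C_\Phi X$, infinite values being allowed.

\section{Preliminaries}\label{pre}

\subsection{Noncommutative Orlicz spaces}

Let $\M$ be a von Neumann algebra with a normal faithful tracial state $\tau$. A \emph{column} is a finite sequence $a=(a_i)$ of operators; a single operator is a column of length one. We write
\[
a^*b=\sum_ia_i^*b_i,\qquad |a|=(a^*a)^{1/2},\qquad \lambda_r(a)=\tau\big(\chi_{(r,\infty)}(|a|)\big).
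\]
Conditional expectations and right multiplications act on columns entrywise.

An Orlicz function is a continuous, increasing, convex function $\Phi$ from $[0,\infty)$ onto itself. With $M(t,\Phi)=\sup_{s>0}\Phi(ts)/\Phi(s)$, its indices are
\[
p_\Phi=\lim_{t\to0}\frac{\log M(t,\Phi)}{\log t},\qquad q_\Phi=\lim_{t\to\infty}\frac{\log M(t,\Phi)}{\log t}.
\]
We always assume $1<p_\Phi\le q_\Phi<\infty$. The $\Phi$-moment of a column is
\[
\rho_\Phi(a)=\tau\big(\Phi(|a|)\big)=\int_0^\infty\lambda_r(a)\,d\Phi(r).
\]
The measurable operators of finite $\Phi$-moment form the Banach space $L_\Phi(\M)$, with norm $\|x\|_\Phi=\inf\{c>0:\rho_\Phi(x/c)\le1\}$. We use the following textbook facts (see \cite{FK,M}; a column is regarded as a matrix over $\M$).

\begin{enumerate}[\rm (P1)]
\item $\rho_\Phi$ is convex, $\rho_\Phi(ta)\le M(t,\Phi)\rho_\Phi(a)$ for $t>0$, and $\rho_\Phi(a)\le\rho_\Phi(b)$ if $|a|^2\le|b|^2$. For a single operator, $\rho_\Phi(x^*)=\rho_\Phi(x)$.

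\item $\M$ is dense in $L_\Phi(\M)$, and $\rho_\Phi(a)$ is a norm continuous function of the entries of $a$. A set on which $\rho_\Phi$ is bounded is norm bounded.

\item The complementary function $\Psi(s)=\sup_{t\ge0}(st-\Phi(t))$ is an Orlicz function with $1/p_\Psi+1/q_\Phi=1/q_\Psi+1/p_\Phi=1$. Columns over $\M$ satisfy Young's inequality
\[
|\tau(b^*a)|\le\rho_\Phi(a)+\rho_\Psi(b).
\]
For each $a$ there is a column $b$ over $\M$ with $\tau(b^*a)=\rho_\Phi(a)+\rho_\Psi(b)$, namely $b=w\Phi'(|a|)$, where $a=w|a|$ is the polar decomposition and $\Phi'$ is the right derivative.
\end{enumerate}

Let $a,b\in\M$ be positive. Left multiplication by $a$ and right multiplication by $b$ commute on $L_2(\M)$. Their joint spectral measure at the vector $1$ is a probability measure $\mu_{a,b}$ on the product of the two spectra, and
\begin{equation}\label{eq:joint}
\tau\big(f(a)g(b)\big)=\iint f(s)g(t)\,d\mu_{a,b}(s,t)
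\end{equation}
for continuous $f$ and $g$. Write $a>0$ if $a\in\M$ is positive and invertible in $\M$. Integrating $\log t-\log s\le(t-s)/s$, we get Klein's inequality
\begin{equation}\label{eq:klein}
\tau\log b-\tau\log a\le\tau\big(a^{-1}(b-a)\big),\qquad a,b>0.
\end{equation}
In particular $\tau\log b\le\tau\log a$ if $0<b\le a$.

\subsection{Noncommutative martingales}

Let $(\M_n)_{n\ge0}$ be an increasing sequence of von Neumann subalgebras that generates $\M$, with trace preserving conditional expectations $\E_n$. Put $\E_{-1}=0$ and $D_k=\E_k-\E_{k-1}$. The $D_k$ are mutually orthogonal projections on $L_2(\M)$, and they commute with the involution.

An $L_\Phi$-martingale is a sequence $x_n\in L_\Phi(\M_n)$ with $\E_nx_{n+1}=x_n$. Its differences are $dx_k=x_k-x_{k-1}$, where $x_{-1}=0$. The moments in \eqref{eq:BG1} and \eqref{eq:BG2} are
\[
\tau\big(\Phi[|x|]\big)=\sup_n\rho_\Phi(x_n),\qquad \tau\big(\Phi[S_C(x)]\big)=\sup_n\rho_\Phi\big((dx_k)_{k\le n}\big).
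\]
The space $\mathcal H_C^\Phi(\M)$ consists of the martingales for which the second supremum is finite, and $\mathcal H_R^\Phi(\M)$ consists of their adjoints. One more standard fact is needed, only for the final passage to the limit (see \cite{DDP1,DDP2}).

\begin{enumerate}[\rm (P1)]
\setcounter{enumi}{3}
\item Each $\E_n$ is a contraction on the reflexive space $L_\Phi(\M)$. Hence a norm bounded $L_\Phi$-martingale converges in norm to some $x_\infty$, and $x_n=\E_nx_\infty$.
\end{enumerate}

An operator or column $u$ over $\M_N$ is identified with the martingale $u_k=\E_ku$. For $x\in\M_N$ we let $dx$ be the column $(dx_0,\dots,dx_N)$, so that $|dx|=S_C(x)$ and $|d(x^*)|=S_R(x)$.

For $h>0$, define a Hilbertian norm on columns over $\M$ by
\[
[a]_h=\tau\big(h^{-1}a^*a\big)^{1/2}.
\]
It decreases when $h$ increases. If $\E=\E_n$ with $n\ge0$, then
\begin{equation}\label{eq:schwarz}
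[\E a]_{\E h}\le[a]_h .
\end{equation}
This is a trace form of the Schwarz inequality of Lieb and Ruskai \cite{LR}. To check it, put $c=(\E a)(\E h)^{-1}$. Both $\tau(c^*a)$ and $\tau(c^*ch)$ equal $[\E a]_{\E h}^2$, so $0\le[a-ch]_h^2=[a]_h^2-[\E a]_{\E h}^2$.

\section{A logarithmic inequality}\label{log}

The whole proof depends on the following estimate for one martingale step.

\begin{lemma}\label{le:log}
Let $h>0$, let $u$ be a column over $\M$, and let $\E=\E_n$ with $n\ge0$. Put $g=\E h$ and $v=\E u$. Then
\[
\tau\log\big(h+|u|^2\big)\le\tau\log\big(g+|v|^2\big)+4\,[u-v]_{g+h}^2 .
\]
\end{lemma}

\begin{proof}
Set
\[
d=u-v,\qquad \eta=\tfrac12(h-g),\qquad H=g+|v|^2,\qquad K=H+\eta .
\]
Then $K\ge\frac12(g+h)$ and $h+|u|^2=K+\eta+v^*d+d^*v+|d|^2$. Since $\E\eta=0$ and $\E d=0$, we have
\begin{equation}\label{eq:zero}
\tau(H^{-1}\eta)=0,\qquad\tau(H^{-1}v^*d)=0 .
\end{equation}
So \eqref{eq:klein} with $a=H$ gives $\tau\log K\le\tau\log H$, and then \eqref{eq:klein} with $a=K$ gives
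\begin{equation}\label{eq:step}
\tau\log\big(h+|u|^2\big)-\tau\log H\le\tau(K^{-1}\eta)+2\re\tau(K^{-1}v^*d)+[d]_K^2 .
\end{equation}
Let $\alpha=\tau(K^{-1}\eta H^{-1}\eta)^{1/2}$ and $w=vH^{-1}\eta$. By \eqref{eq:zero} and the identity $K^{-1}=H^{-1}-K^{-1}\eta H^{-1}$,
\[
\tau(K^{-1}\eta)=-\alpha^2,\qquad\tau(K^{-1}v^*d)=-\tau(K^{-1}w^*d).
\]
From $|v|^2\le H$ we get $|w|^2\le\eta H^{-1}\eta$, and so $[w]_K\le\alpha$. By the Cauchy-Schwarz inequality, the right side of \eqref{eq:step} is at most
\[
-\alpha^2+2\alpha[d]_K+[d]_K^2\le2[d]_K^2\le4[d]_{g+h}^2 .\qedhere
\]
\end{proof}

From now on let
\[
F(t)=(1+t)\log(1+t)-t,\qquad t\ge0 .
\]
We have $F(0)=F'(0)=0$ and $F''(t)=1/(1+t)$. Comparing second derivatives shows that $t-\log(1+t)\le F(t)$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
\frac{(t-s)^2}{1+\max(s,t)}\le2\big(F(t)-F(s)-F'(s)(t-s)\big),\qquad s,t\ge0 .
\end{equation}
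To a positive $x\in\M_N$ we attach the weights
\begin{equation}\label{eq:weights}
h_k=1+x_k\quad(-1\le k\le N),\qquad m_k=h_{k-1}+h_k\quad(0\le k\le N).
\end{equation}

\begin{theorem}\label{th:dist}
For every positive $x\in\M_N$ and every column $u$ over $\M_N$,
\[
\lambda_1(u)\le6\,\tau\big(F(x)\big)+12\sum_{k=0}^N[du_k]_{m_k}^2 .
\]
\end{theorem}

\begin{proof}
Denote the sum by $Q$. By \eqref{eq:klein} and $m_0\le2h_0$,
\[
\tau\log\big(h_0+|u_0|^2\big)\le\tau\log h_0+[u_0]_{h_0}^2\le\tau(x)+2[du_0]_{m_0}^2 .
\]
Applying Lemma \ref{le:log} to $h_k$, $u_k$ and $\E_{k-1}$ for $k=1,\dots,N$, we obtain
\[
\tau\log\big(1+x+|u|^2\big)\le\tau(x)+4Q .
\]
The projection $e=\chi_{(1,\infty)}(|u|)$ satisfies $e\le1$ and $e\le|u|^2$. Hence, by \eqref{eq:klein} with $a=1+x+e$ and $b=1+x$,
\begin{align*}
\tau\big((2+x)^{-1}e\big)\le\tau\big((1+x+e)^{-1}e\big)&\le\tau\log(1+x+e)-\tau\log(1+x)\\
&\le\tau\big(x-\log(1+x)\big)+4Q\le\tau\big(F(x)\big)+4Q .
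\end{align*}
Since $F(1)>1/3$, we have $1\le3(2+t)^{-1}+3F(t)$ for all $t\ge0$. Therefore
\[
\tau(e)\le3\tau\big((2+x)^{-1}e\big)+3\tau\big(F(x)\big)\le6\tau\big(F(x)\big)+12Q.\qedhere
\]
\end{proof}

The restriction on the indices comes from the next computation.

\begin{lemma}\label{le:int}
Let $1<p_\Phi\le q_\Phi<2$, let $x\in\M$ be positive and let $u$ be a column. If $\lambda_r(u)\le c\,\tau(F(x/r))$ for all $r>0$, then $\rho_\Phi(u)\le c\,\kappa_\Phi\,\rho_\Phi(x)$, where
\[
\kappa_\Phi=\int_0^\infty\log(1+s)\,M(1/s,\Phi)\,ds<\infty .
\]
\end{lemma}

\begin{proof}
Choose $1<p<p_\Phi$ and $q_\Phi<q<2$. The monotone function $M(1/s,\Phi)$ is at most $s^{-q}$ for small $s$ and at most $s^{-p}$ for large $s$, so $\kappa_\Phi<\infty$. As $F'(s)=\log(1+s)$, Tonelli's theorem gives
\[
\int_0^\infty F(t/r)\,d\Phi(r)=\int_0^\infty\log(1+s)\,\Phi(t/s)\,ds\le\kappa_\Phi\Phi(t).
\]
Integrating in $t$ against the spectral distribution of $x$ proves the claim.
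\end{proof}

\section{Two $\Phi$-moment inequalities}\label{two}

In this section $1<p_\Phi\le q_\Phi<2$. We first note that the weights \eqref{eq:weights} satisfy
\begin{equation}\label{eq:D}
[D_kb]_{m_k}\le2\,[b]_{h_j},\qquad b\in\M,\quad k-1\le j\le N .
\end{equation}
Indeed, let $i\in\{k-1,k\}$ with $i\ge0$. Then $\E_ih_j=h_{\min(i,j)}\le m_k$, so $[\E_ib]_{m_k}\le[b]_{h_j}$ by \eqref{eq:schwarz}.

\begin{theorem}\label{th:upper}
Every column $a=(a_0,\dots,a_N)$ over $\M_N$ satisfies
\[
\rho_\Phi\Big(\sum_{k=0}^ND_ka_k\Big)\le C_\Phi\,\rho_\Phi(a).
\]
In particular, $\rho_\Phi(y)\le C_\Phi\,\rho_\Phi(dy)$ for all $y\in\M_N$.
\end{theorem}

\begin{proof}
Take $x=|a|$ and $u=\sum_kD_ka_k$. By \eqref{eq:D} with $j=N$ and \eqref{eq:taylor} with $s=0$,
\[
\sum_k[du_k]_{m_k}^2\le4\sum_k[a_k]_{1+x}^2=4\,\tau\big((1+x)^{-1}x^2\big)\le8\,\tau\big(F(x)\big).
\]
Theorem \ref{th:dist} yields $\lambda_1(u)\le102\,\tau(F(x))$. For $a/r$ in place of $a$, this reads $\lambda_r(u)\le102\,\tau(F(x/r))$. Now apply Lemma \ref{le:int}.
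\end{proof}

\begin{theorem}\label{th:lower}
Every $x\in\M_N$ can be written as $x=y+z$ with $y,z\in\M_N$ and
\[
\rho_\Phi(dy)+\rho_\Phi\big(d(z^*)\big)\le C_\Phi\,\rho_\Phi(x).
\]
\end{theorem}

\begin{proof}
Suppose first that $x\ge0$. Define
\begin{equation}\label{eq:dec}
\delta_k=x_k^{1/2}-x_{k-1}^{1/2},\qquad b_k=\tfrac12\,\delta_k\big(x_k^{1/2}+x_{k-1}^{1/2}\big),\qquad y=\sum_{k=0}^ND_kb_k .
\end{equation}
Then $b_k+b_k^*=dx_k$, so $x=y+y^*$. Using \eqref{eq:D} with $j=k-1$ and with $j=k$, we get
\begin{equation}\label{eq:split}
[dy_k]_{m_k}\le\big[\delta_kx_{k-1}^{1/2}\big]_{h_{k-1}}+\big[\delta_kx_k^{1/2}\big]_{h_k}.
\end{equation}
The squares of the two terms on the right are $\tau\big(x_j(1+x_j)^{-1}\delta_k^2\big)$ for $j=k-1,k$. Expand $\delta_k^2$ and use the trace property and \eqref{eq:joint} with $\mu=\mu_{x_{k-1},x_k}$. The two squares become
\[
\iint\frac{s}{1+s}\big(\sqrt t-\sqrt s\big)^2d\mu\qquad\text{and}\qquad\iint\frac{t}{1+t}\big(\sqrt t-\sqrt s\big)^2d\mu .
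\]
Both integrands are at most $(t-s)^2/(1+\max(s,t))$, because $t/(1+t)$ is increasing and $\max(s,t)\le(\sqrt s+\sqrt t)^2$. By \eqref{eq:taylor}, both integrals are at most
\[
2\,\tau\big(F(x_k)-F(x_{k-1})\big)-2\,\tau\big(F'(x_{k-1})\,dx_k\big).
\]
The last trace vanishes, by the martingale property if $k\ge1$ and by $F'(0)=0$ if $k=0$. Thus \eqref{eq:split} gives
\[
\sum_{k=0}^N[dy_k]_{m_k}^2\le8\sum_{k=0}^N\tau\big(F(x_k)-F(x_{k-1})\big)=8\,\tau\big(F(x)\big).
\]
Apply Theorem \ref{th:dist} to the column $u=dy$. Its $k$-th difference has $dy_k$ in position $k$ and zeros elsewhere, so $\lambda_1(dy)\le102\,\tau(F(x))$. Replacing $x$ by $x/r$ in \eqref{eq:dec} replaces $y$ by $y/r$. Hence
\begin{equation}\label{eq:tail}
\lambda_r\big(S_C(y)\big)\le102\,\tau\big(F(x/r)\big),\qquad r>0,
\end{equation}
and Lemma \ref{le:int} gives $\rho_\Phi(dy)\le C_\Phi\rho_\Phi(x)$.

For general $x$, taking positive and negative parts of the real and imaginary parts gives $x=\sum_{l=0}^3\mathrm i^lx^{(l)}$ with $x^{(l)}\ge0$ and $\rho_\Phi(x^{(l)})\le\rho_\Phi(x)$. Let $y^{(l)}$ correspond to $x^{(l)}$ as in \eqref{eq:dec}. By (P1), the operators $y=\sum_l\mathrm i^ly^{(l)}$ and $z=\sum_l\mathrm i^l(y^{(l)})^*$ have the required properties.
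\end{proof}

\section{$\Phi$-moment Burkholder-Gundy inequalities}\label{BG}

Only duality and a passage to the limit remain.

\begin{theorem}[Bekjan and Chen \cite{BC}]\label{th:BG}
Let $x=(x_n)_{n\ge0}$ be an $L_\Phi$-martingale.
\begin{enumerate}[\rm (1)]
\item If $1<p_\Phi\le q_\Phi<2$, then \eqref{eq:BG1} holds, the infimum being taken over all $y\in\mathcal H_C^\Phi(\M)$ and $z\in\mathcal H_R^\Phi(\M)$ with $x_n=y_n+z_n$ for every $n$.
\item If $2<p_\Phi\le q_\Phi<\infty$, then \eqref{eq:BG2} holds.
\end{enumerate}
The constants depend on $\Phi$ alone.
\end{theorem}

\begin{proof}
(1) By (P2) and (P4), the last assertion of Theorem \ref{th:upper} extends to $L_\Phi(\M_N)$. So for any decomposition $x=y+z$ and any $N$,
\[
\rho_\Phi(x_N)\le C_\Phi\big\{\rho_\Phi(y_N)+\rho_\Phi(z_N^*)\big\}\le C_\Phi\Big\{\tau\big(\Phi[S_C(y)]\big)+\tau\big(\Phi[S_R(z)]\big)\Big\}.
\]
This is one half of \eqref{eq:BG1}.

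For the other half we may assume that $R=\sup_n\rho_\Phi(x_n)$ is finite and nonzero. Then $x_n\to x_\infty$ in $L_\Phi(\M)$ and $\rho_\Phi(x_\infty)\le R$. Let $w_0=0$, and for $j\ge1$ choose $w_j\in\bigcup_n\M_n$ with $\|w_j-x_\infty\|_\Phi\le2^{-j}\varepsilon$. The operators $x^{(j)}=2^j(w_j-w_{j-1})$ satisfy
\[
x_\infty=\sum_{j\ge1}2^{-j}x^{(j)},\qquad\|x^{(1)}-2x_\infty\|_\Phi\le\varepsilon,\qquad\|x^{(j)}\|_\Phi\le3\varepsilon\quad(j\ge2).
\]
For small $\varepsilon$, continuity of $\rho_\Phi$ gives $\rho_\Phi(x^{(j)})\le C_\Phi R$ for all $j$. Decompose $x^{(j)}=y^{(j)}+z^{(j)}$ by Theorem \ref{th:lower}. By Theorem \ref{th:upper}, the $y^{(j)}$ and $z^{(j)}$ are bounded in $L_\Phi(\M)$. Thus $y=\sum_j2^{-j}y^{(j)}$ and $z=\sum_j2^{-j}z^{(j)}$ converge, and $x_\infty=y+z$. By convexity and continuity, for every $n$,
\[
\rho_\Phi\big((dy_k)_{k\le n}\big)\le\sum_j2^{-j}\rho_\Phi\big(dy^{(j)}\big)\le C_\Phi R .
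\]
The same holds for $z^*$, and \eqref{eq:BG1} follows.

(2) Here the complementary function satisfies $1<p_\Psi\le q_\Psi<2$. Let $A\ge1$ be a constant with which Theorems \ref{th:upper} and \ref{th:lower} hold for $\Psi$. By Young's inequality and convexity,
\begin{equation}\label{eq:young}
|\tau(b^*a)|\le\rho_\Phi(Aa)+A^{-1}\rho_\Psi(b).
\end{equation}
Let first $x\in\M_N$, so that all the quantities below are finite.

By (P3), applied in $\M_N$, there is a column $b$ over $\M_N$ for which the first equality below holds. Then \eqref{eq:young} and Theorem \ref{th:upper} give
\[
\rho_\Phi(dx)+\rho_\Psi(b)=\tau(b^*dx)=\tau\Big(\Big(\sum_kD_kb_k\Big)^*x\Big)\le\rho_\Phi(Ax)+\rho_\Psi(b).
\]
Hence $\rho_\Phi(dx)\le C_\Phi\rho_\Phi(x)$. Replacing $x$ by $x^*$, we also get $\rho_\Phi(d(x^*))\le C_\Phi\rho_\Phi(x)$.

Next choose $w\in\M_N$ with $\tau(w^*x)=\rho_\Phi(x)+\rho_\Psi(w)$, and write $w=y+z$ by Theorem \ref{th:lower} for $\Psi$. By the orthogonality of the $D_k$ and \eqref{eq:young},
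\begin{align*}
\rho_\Phi(x)+\rho_\Psi(w)&\le\big|\tau\big((dy)^*dx\big)\big|+\big|\tau\big((d(z^*))^*d(x^*)\big)\big|\\
&\le\rho_\Phi(A\,dx)+\rho_\Phi\big(A\,d(x^*)\big)+\rho_\Psi(w).
\end{align*}
Hence $\rho_\Phi(x)\le C_\Phi\max\{\rho_\Phi(dx),\rho_\Phi(d(x^*))\}$.

This proves \eqref{eq:BG2} on $\M_N$, and so on $L_\Phi(\M_N)$ by (P2) and (P4). For an arbitrary martingale, apply it to $x_N$ and take the supremum over $N$.
\end{proof}

The next example shows where noncommutativity enters the decomposition.

\begin{example}\rm
In \eqref{eq:dec} we have
\[
2b_k=dx_k+\big(x_k^{1/2}x_{k-1}^{1/2}-x_{k-1}^{1/2}x_k^{1/2}\big).
\]
So if $x\in\M_N$ is positive and each $x_k$ commutes with $x_{k-1}$, then $y=x/2$. For such $x$, Section \ref{two} gives $\tau(\Phi[x])\approx\tau(\Phi[S_C(x)])$ also when $1<p_\Phi\le q_\Phi<2$, as in the classical case.
\end{example}

\section{Remarks}\label{rem}

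(1) The decomposition \eqref{eq:dec} and the bound \eqref{eq:tail} do not involve $\Phi$. For $x\in\M_N$, one pair $y,z$ therefore serves all $\Phi$ with $1<p_\Phi\le q_\Phi<2$. Decompositions that work simultaneously for a range of exponents were known before (see \cite{JRWZ,RW}). A feature of \eqref{eq:dec} is that $dy_k$ is computed from $x_{k-1}$, $x_k$ and $\E_{k-1}$ alone.

(2) The method does not give the best constants. For $\Phi(t)=t^p$ with $1<p<2$,
\[
\kappa_\Phi=\frac{\pi}{(p-1)\sin(\pi(p-1))}.
\]
This has order $(p-1)^{-2}$ as $p\to1$, whereas the optimal order in Theorem \ref{th:lower} is $(p-1)^{-1}$ \cite{R}.

(3) The integral $\kappa_\Phi$ diverges when $q_\Phi\ge2$. Thus the argument covers exactly the range of \cite{BC}. It does not recover the later extensions in \cite{DR,JSZZ} to functions whose indices touch or straddle $2$.

\begin{thebibliography}{99}

\bibitem{BC} T. N. Bekjan and Z. Chen, Interpolation and $\Phi$-moment inequalities of noncommutative martingales, \emph{Probab. Theory Related Fields} 152 (2012), 179--206; arXiv:1002.3670.

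\bibitem{BCs} T. N. Bekjan and Z. Chen, Noncommutative martingale inequalities associated with convex functions, arXiv:1509.05242.

\bibitem{BCPY} T. N. Bekjan, Z. Chen, M. Perrin and Z. Yin, Atomic decomposition and interpolation for Hardy spaces of noncommutative martingales, \emph{J. Funct. Anal.} 258 (2010), 2483--2505.

\bibitem{Bu} D. L. Burkholder, Boundary value problems and sharp inequalities for martingale transforms, \emph{Ann. Probab.} 12 (1984), 647--702.

\bibitem{BDG} D. L. Burkholder, B. J. Davis and R. F. Gundy, Integral inequalities for convex functions of operators on martingales, \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol. II, 1972, 223--240.

\bibitem{DR} S. Dirksen and \'E. Ricard, Some remarks on noncommutative Khintchine inequalities, \emph{Bull. Lond. Math. Soc.} 45 (2013), 618--624; arXiv:1108.5332.

\bibitem{DDP1} P. G. Dodds, T. K. Dodds and B. de Pagter, Fully symmetric operator spaces, \emph{Integral Equations Operator Theory} 15 (1992), 942--972.

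\bibitem{DDP2} P. G. Dodds, T. K. Dodds and B. de Pagter, Noncommutative K\"othe duality, \emph{Trans. Amer. Math. Soc.} 339 (1993), 717--750.

\bibitem{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, \emph{Pacific J. Math.} 123 (1986), 269--300.

\bibitem{JOW} Y. Jiao, A. Os\c{e}kowski and L. Wu, Noncommutative good-$\lambda$ inequalities, arXiv:1805.07057.

\bibitem{JOWZ} Y. Jiao, A. Os\c{e}kowski, L. Wu and Y. Zuo, Best constants in noncommutative Burkholder inequalities, arXiv:2609.30600.

\bibitem{JRWZ} Y. Jiao, N. Randrianantoanina, L. Wu and D. Zhou, Square functions for noncommutative differentially subordinate martingales, arXiv:1901.08752.

\bibitem{JSWZ} Y. Jiao, F. Sukochev, L. Wu and D. Zanin, Distributional inequalities for noncommutative martingales, arXiv:2103.08847.

\bibitem{JSZZ} Y. Jiao, F. Sukochev, D. Zanin and D. Zhou, Johnson-Schechtman inequalities for noncommutative martingales, \emph{J. Funct. Anal.} 272 (2017), 976--1016; arXiv:1612.04452.

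\bibitem{LW} T. L. Lai and C. Z. Wei, Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems, \emph{Ann. Statist.} 10 (1982), 154--166.

\bibitem{LR} E. H. Lieb and M. B. Ruskai, Some operator inequalities of the Schwarz type, \emph{Adv. Math.} 12 (1974), 269--273.

\bibitem{M} L. Maligranda, \emph{Orlicz Spaces and Interpolation}, Semin\'arios de Matem\'atica 5, Campinas, 1989.

\bibitem{Pi} G. Pisier, Remarks on the non-commutative Khintchine inequalities for $0<p<2$, \emph{J. Funct. Anal.} 256 (2009), 4128--4161; arXiv:0810.5705.

\bibitem{PX} G. Pisier and Q. Xu, Non-commutative martingale inequalities, \emph{Comm. Math. Phys.} 189 (1997), 667--698.

\bibitem{R} N. Randrianantoanina, A weak type inequality for non-commutative martingales and applications, \emph{Proc. London Math. Soc.} 91 (2005); arXiv:math/0409139.

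\bibitem{RW} N. Randrianantoanina and L. Wu, Noncommutative Burkholder/Rosenthal inequalities associated with convex functions, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 1575--1605; arXiv:1506.04134.

\end{thebibliography}

\end{document}
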